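\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{remarks*}{Remarks}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\based}{\mathsf{Top}_*}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\SSeq}{\mathsf{SSeq}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\der}{\partial}
\newcommand{\hder}{\widehat{\partial}_*}
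\newcommand{\hK}{\widehat{K}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\creff}{\operatorname{cr}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Unbounded Taylor towers]{A classification of unbounded Taylor towers, and the length of the cobar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify all Taylor towers of reduced finitary functors between two differentiable $\infty$-categories as coalgebras over a comonad on bimodules. The cobar construction on the derivatives of any functor is then the limit of its Taylor tower. No boundedness or convergence hypothesis is needed. On bounded objects the comonad agrees with that of Arone and Ching, but in general it has to be different: contrary to a published statement, there is a functor of spectra whose Taylor tower converges and which their cobar construction does not recover.

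We also show that the cobar construction for the $n$-excisive approximation can be stopped at stage $\fl{n/2}$, or at stage $\fl{n/p}$ in the $p$-local case, and that these bounds are optimal.
\end{abstract}

\maketitle

Goodwillie calculus \cite{goodwillie} resolves a functor $F:\C\to\D$ by a tower
\[ F \to \dots \to P_nF \to P_{n-1}F \to \dots \to P_1F \]
of polynomial approximations. The derivatives $\der_*F$ describe the layers of the tower, but not the way in which they are attached to one another. Arone and Ching \cite{AC15} discovered that the missing information is a descent datum. When $\C$ and $\D$ are based spaces or spectra, they view $\der_*$ as a functor to a category $\M$ of bimodules, construct a right adjoint $\Phi$, and form the comonad $K=\der_*\Phi$. They prove that $n$-excisive functors are classified by $n$-truncated $K$-coalgebras, and that $P_nF$ is the totalization of the cobar construction $\Phi K^\bullet\der_{\leq n}F$. They also state that $F$ is the totalization of $\Phi K^\bullet\der_*F$ whenever its Taylor tower converges \cite[Theorems 0.1 and 0.2]{AC15}.

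The aim of this paper is to remove the boundedness and convergence hypotheses, and to find out exactly how much of the cobar construction is needed. We allow $\C$ and $\D$ to be any \emph{differentiable} $\infty$-categories, meaning pointed presentable ones in which filtered colimits commute with finite limits. Functors are reduced and finitary. By the chain rule of Blans and Blom \cite{BB24}, the derivatives of such a functor form a bimodule over $\der_*\id_\D$ and $\der_*\id_\C$. We write $\M$ for the $\infty$-category of these bimodules; the adjoint $\Phi$ and the comonad $K$ still exist in this generality.

By a \emph{Taylor tower} we mean any sequence of $n$-excisive functors $Y_n$ with equivalences $P_{n-1}Y_n\simeq Y_{n-1}$. Taylor towers form an $\infty$-category $\Tow$. Our first result classifies all of them.

\begin{theorem}\label{thm:A}
There is a comonad $\hK$ on $\M$, with a map of comonads $K\to\hK$ that is an equivalence on bounded bimodules, such that the following hold.
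\begin{enumerate}
\item Taking derivatives gives an equivalence of $\infty$-categories
\[ \Tow \simeq \Coalg_{\hK}(\M). \]
It restricts to an equivalence between $n$-excisive functors and $n$-truncated $K$-coalgebras.
\item For every $F:\C\to\D$ there is a natural equivalence
\[ \lim_n P_nF \simeq \Tot(\Phi\hK^\bullet\der_*F). \]
\end{enumerate}
\end{theorem}

For a single stage of the tower the infinite totalization can be replaced by a short finite one. We write $\Tot^s$ for the limit of a cosimplicial object over the degrees $\leq s$.

\begin{theorem}\label{thm:B}
Let $p$ be a prime such that $(p-1)!$ acts invertibly on the stabilization of $\D$. (For $p=2$ this is no condition.) Then, for every $F:\C\to\D$ and every $n$,
\[ P_nF \simeq \Tot^{\fl{n/p}}(\Phi K^\bullet\der_{\leq n}F). \]
For every $n\geq p$ the bound $\fl{n/p}$ is optimal for functors from spectra to $p$-local spectra. For $p=2$ it is optimal whenever each of $\C$ and $\D$ is based spaces or spectra.
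\end{theorem}

For example, every $3$-excisive functor, including one from spaces to spaces, is recovered from cosimplicial degrees $0$ and $1$.

One would like Theorem~\ref{thm:A} to hold with $K$ itself in place of $\hK$. Both parts fail for $K$, and the second fails even when the tower converges as rapidly as we please.

\begin{theorem}\label{thm:C}
Let $\C=\D=\Sp$, and let $c(1),c(2),\dots$ be any integers.
\begin{enumerate}
\item There is a functor $F$, with $\der_nF$ $c(n)$-connective for all $n$, whose Taylor tower splits and converges on every bounded below spectrum, but for which
\[ F\to\Tot(\Phi K^\bullet\der_*F) \]
is not an equivalence at the sphere spectrum.
\item There is no equivalence $\Tow\simeq\Coalg_K(\M)$ that commutes with the functors to $\M$.
\end{enumerate}
The functors $\Omega^\infty F$, $F\Sigma^\infty$ and $\Omega^\infty F\Sigma^\infty$ also have convergent Taylor towers and are not recovered by the cobar construction for $K$.
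\end{theorem}

For functors of spectra our $K$ is precisely the comonad of \cite{AC15}. Thus Theorem~\ref{thm:C} contradicts the second assertion of \cite[Theorem 0.1]{AC15}, and \cite[Theorem 3.13]{AC15} from which it is drawn. The classification of polynomial functors in that paper is unaffected. The difficulty is that $\Phi$ of an unbounded sequence is an infinite product, and derivatives do not commute with infinite products. Remark~\ref{rem:gap} identifies the step of the published proof where this matters.

\begin{remarks*}
The closest earlier work is \cite{AC15}, from which we take the adjunction $(\der_*,\Phi)$ and the method of induction over delooped layers. Glasman \cite{glasman} extended the polynomial classification to Mackey functors with values in stable $\infty$-categories. Other descriptions of polynomial functors with stable target appear in \cite{AC16,BHK,malin}. Blans and Blom \cite[\S1.2.3]{BB24} announced that, for differentiable $\C$ and $\D$, a functor with convergent Taylor tower can be reconstructed from its $K$-coalgebra. Theorem~\ref{thm:A} gives such a reconstruction, through the map $K\to\hK$, and Theorem~\ref{thm:C} shows that the cobar construction for $K$ does not.

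For spectrum-valued functors, the spectral sequence of \cite[Proposition 4.11]{AC15} is confined to cosimplicial degrees at most $n-1$. It is also observed in \cite[\S5]{AC15} that the relevant iterated Tate construction vanishes for $3$-excisive functors of spectra. Theorem~\ref{thm:B} is the general form of that observation. The derivatives of Tate constructions that enter its proof were studied in \cite{mccarthy,kuhn,AC15,ABHS}, and the use of Adams towers follows Mathew, Naumann and Noel \cite{MNN}.

Two limitations should be stated. First, we define $\hK$ by an adjunction and have no closed formula for its value on an unbounded bimodule. Its coalgebras, however, are just compatible systems of truncated $K$-coalgebras. Second, we always retain both module structures on the derivatives. For functors out of based spaces, \cite[Remark 3.10]{AC15} also allows one to discard the right module structure, and we make no claim about the comonad that results.
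\end{remarks*}

\subsection*{Outline of the paper}

Section~\ref{sec:adjoint} recalls the results we use and constructs $\Phi$ for general $\C$ and $\D$. In Section~\ref{sec:towers} we prove Theorem~\ref{thm:A}. The upper bound in Theorem~\ref{thm:B} is the subject of Section~\ref{sec:length}. In Section~\ref{sec:examples} we use Dyer--Lashof operations to show that this bound is attained, and to prove Theorem~\ref{thm:C}.

\section{Derivatives and their right adjoint}\label{sec:adjoint}

From now on `category' means $\infty$-category, and all limits and colimits are homotopical. We fix differentiable categories $\C$ and $\D$, and write $\Sigma^\infty\dashv\Omega^\infty$ for the adjunction between either of them and its stabilization.

\begin{definition}[Categories of functors]\label{def:functors}
Let $[\C,\D]$ be the category of functors that are reduced (preserve the zero object) and finitary (preserve filtered colimits). Colimits and finite limits in $[\C,\D]$ are objectwise. If $\kappa$ is an uncountable regular cardinal for which $\C$ is $\kappa$-compactly generated, then restriction identifies $[\C,\D]$ with the category of reduced functors $\C^\kappa\to\D$ that preserve $\kappa$-small filtered colimits. Hence $[\C,\D]$ is presentable.

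Limits of functors are always formed in $[\C,\D]$. When $\C$ is compactly generated, they are computed objectwise on compact objects.

The $n$-excisive functors form an accessible reflective subcategory $\Exc^n\subseteq[\C,\D]$, whose reflector $P_n$ preserves finite limits \cite[Theorem 6.1.1.10]{HA}. We also use the functor
\[ j:[\Sp(\C),\Sp(\D)]\to[\C,\D],\qquad jF=\Omega^\infty F\Sigma^\infty. \]
\end{definition}

\begin{definition}[Symmetric sequences]\label{def:sseq}
A \emph{symmetric sequence} $A$ consists of symmetric functors $A_n:\Sp(\C)^n\to\Sp(\D)$, for $n\geq1$, that preserve colimits in each variable. These form a stable presentable category $\SSeq$. If both stabilizations are $\Sp$, then $A_n$ amounts to a spectrum with $\Sigma_n$-action. We regard a single term $A_n$ as a sequence concentrated in arity $n$, and write
\[ \Psi(A_n)(X)=A_n(X,\dots,X)_{h\Sigma_n}. \]
A sequence is \emph{$n$-truncated} if it vanishes in arities above $n$, and \emph{bounded} if this holds for some $n$. A map is an \emph{$n$-equivalence} if it is an equivalence in arities at most $n$.
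\end{definition}

The derivatives of $F\in[\C,\D]$ form a symmetric sequence $\der_*F$, whose term $\der_nF$ is obtained by multilinearizing the cross-effect $\creff_nF$. We need the following facts from \cite{goodwillie} and \cite[\S6.1]{HA}.
\begin{enumerate}
\item[(D1)] Each $\der_n$ preserves finite limits, and preserves colimits if $\D$ is stable. The sequence $\der_{\leq n}F:=\der_*P_nF$ is $n$-truncated, and $\der_*F\to\der_{\leq n}F$ is an $n$-equivalence.
\item[(D2)] The functors $j\Psi$ and $\der_n$ are inverse equivalences between sequences concentrated in arity $n$ and $n$-homogeneous functors. There is a fibre sequence, natural in $F$,
\[ P_nF\to P_{n-1}F\to R_nF,\qquad R_nF\simeq j\Psi(\Sigma\der_nF). \]
\end{enumerate}
Since $P_0F$ is trivial, induction shows that a map $f$ is a $P_n$-equivalence if and only if $\der_*f$ is an $n$-equivalence. The other result that we take as input is the chain rule.

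\begin{theorem}[Blans--Blom {\cite[Theorem 4.4.7]{BB24}}]\label{thm:chain}
Taking derivatives defines a functor from the $(\infty,2)$-category of differentiable categories and reduced finitary functors to a Morita $(\infty,2)$-category. It sends $\C$ to $\der_*\id_\C$, an algebra for the composition product of symmetric sequences. It sends $F:\C\to\D$ to $\der_*F$, with the structure of a $(\der_*\id_\D,\der_*\id_\C)$-bimodule, and it sends composition of functors to the relative composition product.
\end{theorem}

The unit of $\der_*\id_\C$ is an equivalence in arity $1$, and in all arities when $\C$ is stable. For spaces and spectra the original form of the chain rule is due to Arone and Ching \cite{AC11}.

\begin{definition}[Bimodules]\label{def:M}
Let $\M=\M(\C,\D)$ be the category of $(\der_*\id_\D,\der_*\id_\C)$-bimodules in $\SSeq$. It is the category of algebras for the monad
\[ LA=\der_*\id_\D\circ A\circ\der_*\id_\C. \]
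The formula for the composition product shows that $L$ preserves sifted colimits and $n$-equivalences. Thus $\M$ is presentable, and its limits and sifted colimits are computed in $\SSeq$. If $\C$ and $\D$ are stable, then $\M=\SSeq$.
\end{definition}

\begin{lemma}\label{lem:neq}
A colimit of $n$-equivalences in $\M$ is an $n$-equivalence. If $A\in\M$ is $n$-truncated, then $\Map_\M(-,A)$ inverts $n$-equivalences.
\end{lemma}
\begin{proof}
Resolve each bimodule by its bar construction of free bimodules. The sequence underlying $\colim_iB_i$ is then the realization of a simplicial object with terms $L(\colim_iL^sB_i)$, the inner colimit being taken in $\SSeq$. Likewise $\Map_\M(B,A)$ is the totalization of a cosimplicial space with terms $\Map_{\SSeq}(L^sB,A)$. Both claims follow because $L$ preserves $n$-equivalences.
\end{proof}

The next argument adapts \cite[Proposition 7.2 and Lemma 3.11]{AC15}.

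\begin{proposition}\label{prop:adjoint}
The functor $\der_*:[\C,\D]\to\M$ preserves finite limits and all colimits, and so has a right adjoint $\Phi$. If $A$ is $n$-truncated, then $\Phi A$ is $n$-excisive.
\end{proposition}
\begin{proof}
Finite limits are preserved by (D1). If $\D$ is stable, then $\M$ is a category of right modules. Its colimits are computed in $\SSeq$, and (D1) applies again.

For general $\D$, put $O=\der_*\id_\D$ and consider
\[ \lambda=\der_*\Sigma^\infty\circ_O(-):\M(\C,\D)\to\M(\C,\Sp(\D)). \]
By Theorem~\ref{thm:chain}, $\lambda$ is a left adjoint and $\lambda\der_*F\simeq\der_*(\Sigma^\infty F)$. The right-hand side preserves colimits in $F$, so it is enough to prove that $\lambda$ is conservative.

Suppose that $f:A\to B$ is an $(n-1)$-equivalence. It induces a map of simplicial objects
\[ (\der_*\Sigma^\infty\circ O^{\circ\bullet}\circ A)_n\to(\der_*\Sigma^\infty\circ O^{\circ\bullet}\circ B)_n \]
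whose realization is $(\lambda f)_n$. In each simplicial degree, the source is the sum of $A_n$ and of terms involving $A$ only in lower arities, and similarly for the target. The cofibre is therefore the cofibre of $f_n$ in every degree. Its degeneracies are equivalences, because the unit of $O$ is an equivalence in arity $1$. Hence $f_n$ and $(\lambda f)_n$ have the same cofibre. By induction on $n$, the functor $\lambda$ is conservative.

Finally, if $A$ is $n$-truncated, then $\Map(-,\Phi A)\simeq\Map_\M(\der_*(-),A)$ inverts $P_n$-equivalences by Lemma~\ref{lem:neq}. So $\Phi A$ is $n$-excisive.
\end{proof}

\begin{definition}[The cobar construction]\label{def:cobar}
Let $K=\der_*\Phi$ and $Q=\Phi\der_*$. Every $F$ has a coaugmented cosimplicial resolution $F\to Q^{\bullet+1}F=\Phi K^\bullet\der_*F$. We put
\[ T^sF=\Tot^s(Q^{\bullet+1}F),\qquad TF=\Tot(Q^{\bullet+1}F)=\lim_sT^sF. \]
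The functors $Q$, $T^s$ and $T$ preserve finite limits. The resolution of $\Phi A$ is split, so $\Phi A\simeq T\Phi A$ for every $A\in\M$.
\end{definition}

The following lemma lets us move between the stable and unstable settings.

\begin{lemma}\label{lem:j}
The functor $j$ preserves limits and carries the resolution of $F$ to the resolution of $jF$. In particular $T^sjF\simeq jT^sF$ and $TjF\simeq jTF$, compatibly with the maps from $jF$.
\end{lemma}
\begin{proof}
The functor $j$ has a left adjoint $\ell G=\Sigma^\infty G\Omega^\infty$. By Theorem~\ref{thm:chain}, composition with $\der_*\Sigma^\infty$ and $\der_*\Omega^\infty$ defines a corresponding adjunction $\ell_\M\dashv j_\M$ on bimodules. The same theorem gives equivalences
\[ \ell_\M\der_*\simeq\der_*\ell,\qquad \der_*j\simeq j_\M\der_*, \]
of which the second is the mate of the first. The second has in turn a mate $j\Phi\to\Phi j_\M$ with respect to $\der_*\dashv\Phi$. This iterated mate is the map obtained from the first equivalence by passing to right adjoints, so it is an equivalence. Thus $(j,j_\M)$ is a morphism between the two adjunctions $\der_*\dashv\Phi$, and it preserves the associated resolutions.
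\end{proof}

\section{Descent for Taylor towers}\label{sec:towers}

We now apply descent to the category of towers rather than to the category of functors.

\begin{definition}[Taylor towers]\label{def:tow}
Let $\Tow$ be the limit of the diagram
\[ \dots\to\Exc^3\xrightarrow{P_2}\Exc^2\xrightarrow{P_1}\Exc^1. \]
An object $Y$ consists of $n$-excisive functors $Y_n$ and maps $Y_n\to Y_{n-1}$ that induce $(n-1)$-equivalences on derivatives. We have $\Map(Y',Y)\simeq\lim_n\Map(Y'_n,Y_n)$. The transition functors are left adjoints, so $\Tow$ is presentable and its colimits are computed termwise in the categories $\Exc^n$.

Forming the Taylor tower of a functor is the left adjoint in an adjunction
\[ P:[\C,\D]\rightleftarrows\Tow:\lim. \]
The \emph{derivatives} of a tower are $\hder Y=\lim_n\der_*Y_n\in\M$. This limit is eventually constant in each arity. So $\hder Y\to\der_*Y_n$ is an $n$-equivalence, and $\hder P\simeq\der_*$.
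\end{definition}

\begin{lemma}\label{lem:hder}
The functor $\hder:\Tow\to\M$ is conservative and preserves colimits.
\end{lemma}
\begin{proof}
It is conservative by (D2). For a diagram of towers $Y^i$, the $n$th term of the colimit is $P_n(\colim_iY^i_n)$. Consider the maps
\[ \colim_i\hder Y^i\to\colim_i\der_*Y^i_n\to\der_*P_n(\colim_iY^i_n)\leftarrow\hder(\colim_iY^i). \]
They are $n$-equivalences, by Lemma~\ref{lem:neq}, Proposition~\ref{prop:adjoint} and (D1). So the comparison map between the two ends is an $n$-equivalence for every $n$.
\end{proof}

\begin{definition}[The completed comonad]\label{def:hK}
Let $\hPhi:\M\to\Tow$ be right adjoint to $\hder$, and put
\[ \hK=\hder\hPhi. \]
Passing to right adjoints in $\hder P\simeq\der_*$ gives $\lim\hPhi\simeq\Phi$. The counit $P\lim\to\id$ therefore induces a map of comonads
\[ K\simeq\hder P\lim\hPhi\to\hK. \]
For a $\hK$-coalgebra $A$, we write $\Phi\hK^\bullet A$ for the cosimplicial functor obtained by applying $\lim$ to the cobar construction $\hPhi\hK^\bullet A$.
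\end{definition}

\begin{lemma}\label{lem:bounded}
If $A$ is $n$-truncated, then $KA\to\hK A$ is an equivalence of $n$-truncated bimodules.
\end{lemma}
\begin{proof}
The functor $\Phi A$ is $n$-excisive. By Lemma~\ref{lem:neq} we get, for each tower $Y$,
\[ \Map(Y,P\Phi A)\simeq\Map(Y_n,\Phi A)\simeq\Map_\M(\der_*Y_n,A)\simeq\Map_\M(\hder Y,A). \]
So $\hPhi A$ is the Taylor tower of an $n$-excisive functor. On such a tower the counit $P\lim\to\id$ is an equivalence.
\end{proof}

The next proposition is the reason for using $\Tow$. Its proof is the induction over layers used in \cite[Lemma 3.18]{AC15}.

\begin{proposition}\label{prop:split}
Let $Y^\bullet$ be a cosimplicial object of $\Tow$ such that $\hder Y^\bullet$ is split. Then $\hder$ preserves the totalization of $Y^\bullet$.
\end{proposition}
\begin{proof}
Call a cosimplicial object $G^\bullet$ of $[\C,\D]$ \emph{good} if $\der_*\Tot G^\bullet\to\Tot\der_*G^\bullet$ is an equivalence. Split cosimplicial objects are good. Good objects are closed under finite limits, since $\der_*$ preserves these.

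By (D2), $R_nY_n^\bullet$ is obtained by applying a functor to $\hder Y^\bullet$, so it is split. The fibre sequences
\[ Y_n^\bullet\to Y_{n-1}^\bullet\to R_nY_n^\bullet \]
now show, by induction on $n$, that every $Y_n^\bullet$ is good.

Put $Z_n=\Tot Y_n^\bullet$, which is $n$-excisive. By goodness, the map $\der_*Z_n\to\der_*Z_{n-1}$ is a totalization of $(n-1)$-equivalences, and hence is itself one. So the $Z_n$ form a Taylor tower $Z$. The formula for mapping spaces in Definition~\ref{def:tow} shows that $Z$ is the totalization of $Y^\bullet$ in $\Tow$. Finally,
\[ \hder Z\simeq\lim_n\Tot\der_*Y^\bullet_n\simeq\Tot\hder Y^\bullet. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use the dual of Lurie's Barr--Beck theorem \cite[Theorem 4.7.3.5]{HA}: a conservative left adjoint is comonadic if every cosimplicial object that it makes split has a totalization, which it preserves. By Lemma~\ref{lem:hder} and Proposition~\ref{prop:split}, $\hder$ induces an equivalence $\Tow\simeq\Coalg_{\hK}(\M)$.

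The functor $P$ embeds $\Exc^n$ in $\Tow$, and by (D2) its image consists of the towers with $n$-truncated derivatives. Together with Lemma~\ref{lem:bounded}, this proves (1).

Comonadicity also gives $Y\simeq\Tot(\hPhi\hK^\bullet\hder Y)$ for every tower $Y$. Applying the right adjoint $\lim$ and taking $Y=PF$ proves (2).
\end{proof}

\begin{corollary}\label{cor:maps}
For all $F,G\in[\C,\D]$ there is a natural equivalence
\[ \Map(F,\lim_nP_nG)\simeq\Map_{\hK}(\der_*F,\der_*G). \]
Two functors have equivalent Taylor towers if and only if their derivatives are equivalent as $\hK$-coalgebras.
\end{corollary}
\begin{proof}
Both spaces are $\Map(PF,PG)$. The second claim is immediate from Theorem~\ref{thm:A}(1).
\end{proof}

\section{The length of the cobar construction}\label{sec:length}

Throughout this section $p$ is a prime such that $(p-1)!$ acts invertibly on every object of $\Sp(\D)$. Our goal is the following, which gives the first assertion of Theorem~\ref{thm:B} when applied to $P_nF$.

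\begin{theorem}\label{thm:length}
If $F\in[\C,\D]$ is $n$-excisive, then $F\to T^sF$ is an equivalence for all $s\geq\fl{n/p}$.
\end{theorem}

The proof comes at the end of the section. Until then we assume that $\C$ and $\D$ are stable.

\begin{definition}[The Adams tower]\label{def:I}
Let $IF=\fib(F\to QF)$. This defines an exact endofunctor $I$ of $[\C,\D]$. The partial totalization $T^sF$ is the limit of the punctured $(s+1)$-cube obtained by composing $s+1$ copies of $\id\to Q$ \cite[Lemma 1.2.4.17]{HA}. The total fibre of the full cube is $I^{s+1}F$, so there is a fibre sequence
\begin{equation}\label{eq:adams}
I^{s+1}F\to F\to T^sF.
\end{equation}
Compare \cite[Proposition 2.14]{MNN}.
\end{definition}

To calculate $I$ we use functors of several variables. Let $\Fun_r$ be the presentable category of finitary functors $\C^r\to\D$ that are reduced in each variable. Limits of such functors are formed in $\Fun_r$. For a surjection $f:\un{s}\epi\un{r}$, where $\un{r}=\{1,\dots,r\}$, restriction along the diagonal
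\[ \Delta_f^*:\Fun_s\to\Fun_r \]
has the cross-effect $\creff_f$ as both its left and its right adjoint. (See \cite[Lemma B.1]{heuts} or \cite[\S2.1]{BHK}; both constructions preserve finitary functors.) In particular, both preserve all limits. We write $B\Delta$ for the functor $X\mapsto B(X,\dots,X)$.

For $A$ concentrated in arity $n$, this adjunction gives
\[ \Map(F,(A\Delta)^{h\Sigma_n})\simeq\Map(\creff_nF,A)^{h\Sigma_n}\simeq\Map_{\SSeq}(\der_*F,A). \]
An arbitrary sequence is the product of its terms, and so
\begin{equation}\label{eq:phi}
\Phi A\simeq\prod_{n\geq1}(A_n\Delta)^{h\Sigma_n}.
\end{equation}
For functors of spectra this is \cite[Corollary 5.11]{AC15}.

\begin{lemma}[cf. {\cite[Proposition 3.20]{AC15}}]\label{lem:top}
If $F$ is $n$-excisive, then $IF$ is $(n-1)$-excisive.
\end{lemma}
\begin{proof}
The functor $QF$ is $n$-excisive by Proposition~\ref{prop:adjoint}. Suppose that $N$ is $n$-homogeneous and $G$ is $n$-excisive. Then $\Map(N,P_{n-1}G)$ is contractible, so (D2) gives $\Map(N,G)\simeq\Map(\der_nN,\der_nG)$. Taking $G=F$ shows that
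\[ \Map(N,F)\to\Map(N,QF)\simeq\Map(\der_*N,\der_*F) \]
is an equivalence. Taking $G=QF$ as well, and letting $N$ vary, we see that $\der_nF\to\der_nQF$ is an equivalence.
\end{proof}

This lemma alone gives $I^nF\simeq0$. To do better, we keep track of the subgroups from which the derivatives are induced.

\begin{definition}[Weight]\label{def:weight}
A \emph{Young subgroup} $G\subseteq\Sigma_n$ is the product of the symmetric groups on the blocks of a partition of $\un{n}$. If the blocks have sizes $m_1,\dots,m_k$, the \emph{weight} of $G$ is
\[ w(G)=\fl{m_1/p}+\dots+\fl{m_k/p}. \]
Let $\W_w\subseteq[\C,\D]$ be the thick subcategory generated by the homogeneous functors $(B\Delta)_{hG}$. Here $n$ is arbitrary, $G\subseteq\Sigma_n$ is a Young subgroup of weight at most $w$, and $B\in\Fun_n$ is multilinear and $G$-equivariant. In particular, $\W_w=0$ for $w<0$.
\end{definition}

\begin{proposition}\label{prop:weight}
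The functor $I$ carries $\W_w$ into $\W_{w-1}$.
\end{proposition}
\begin{proof}
Since $I$ is exact, we may take $F=(B\Delta)_{hG}$, with $G$ as in Definition~\ref{def:weight}. The derivative $\der_nF$ is induced, and equally coinduced, from $B$. So \eqref{eq:phi} gives $QF\simeq(B\Delta)^{hG}$. By Lemma~\ref{lem:top}, $IF$ is a finite extension of the layers $\Sigma^{-1}\Psi(\der_rQF)$ for $r<n$. It is therefore enough to show that each such $\der_rQF$ is a finite sum of objects induced from Young subgroups of $\Sigma_r$ of weight less than $w(G)$.

Cross-effects preserve limits and $B$ is multilinear, so
\[ \creff_r(QF)\simeq\Big(\bigoplus_{\alpha:\un{n}\epi\un{r}}B(X_{\alpha(1)},\dots,X_{\alpha(n)})\Big)^{hG}\simeq\bigoplus_{[\alpha]}N_\alpha, \]
where $[\alpha]$ runs over the $G$-orbits of surjections and
\[ N_\alpha=B(X_{\alpha(1)},\dots,X_{\alpha(n)})^{hG_\alpha}. \]
The orbit of $\alpha$ is recorded by the $k\times r$ matrix whose entry $n_{il}$ counts the elements of the $i$th block that are sent to $l$. Its rows sum to $m_1,\dots,m_k$, it has no zero column, and the stabilizer is $G_\alpha=\prod_{i,l}\Sigma_{n_{il}}$. The group $\Sigma_r$ permutes the summands $N_\alpha$ by permuting the columns.

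Hence $\der_rQF$ is a sum indexed by the $\Sigma_r$-orbits of these matrices. The summand for $\alpha$ is induced from the multilinearization of $N_\alpha$, along the Young subgroup $H_\alpha\subseteq\Sigma_r$ that permutes equal columns.

We next discard most of the summands. Suppose that a subgroup $G'\subseteq G_\alpha$ preserves a decomposition of some fibre $\alpha^{-1}(l)$ into two nonempty subsets. Giving the two subsets separate variables, we can write
\[ B(X_{\alpha(1)},\dots,X_{\alpha(n)})^{hG'}\simeq\Delta_f^*N' \]
with $N'\in\Fun_{r+1}$ and $f:\un{r+1}\epi\un{r}$. For every multilinear $N\in\Fun_r$ we have
\[ \Map(\Delta_f^*N',N)\simeq\Map(N',\creff_fN)\simeq *. \]
So this functor has trivial multilinearization. We deduce that $N_\alpha$ has trivial multilinearization in two cases.
\begin{itemize}
\item Some column has two nonzero entries. Here we take $G'=G_\alpha$.
\item Some entry satisfies $1<n_{il}<p$. Here we take $G'$ to be $G_\alpha$ with the factor $\Sigma_{n_{il}}$ omitted. The order of that factor acts invertibly, so $N_\alpha$ is a retract of the homotopy fixed points for $G'$.
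\end{itemize}

In each remaining matrix, every column has just one nonzero entry, which is either $1$ or at least $p$. Let $a_i$ be the number of entries of row $i$ that equal $1$, and let $b_i$ be the number that are at least $p$. Then $m_i\geq a_i+pb_i$. Since $r<n$, some $b_i$ is positive. Equal columns have the same nonzero entry in the same row, and the floor function is superadditive. Therefore
\[ w(H_\alpha)\leq\sum_i\big(\fl{a_i/p}+\fl{b_i/p}\big)\leq\sum_i\big(\fl{m_i/p}-b_i+\fl{b_i/p}\big)\leq w(G)-1, \]
because $b-\fl{b/p}\geq1$ whenever $b\geq1$. If $w(G)=0$, this shows that no matrices remain, so that $IF\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Suppose first that $\C$ and $\D$ are stable. An $n$-excisive $F$ is a finite extension of layers of degree at most $n$, so it lies in $\W_{\fl{n/p}}$. By Proposition~\ref{prop:weight}, $I^{s+1}F\simeq0$ for $s\geq\fl{n/p}$. Now use \eqref{eq:adams}.

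For general $\C$ and $\D$, fix $s\geq\fl{n/p}$ and consider the class of functors $F$ for which $F\to T^sF$ is an equivalence. It is closed under finite limits. By the stable case and Lemma~\ref{lem:j}, it contains $jG$ for every $n$-excisive $G\in[\Sp(\C),\Sp(\D)]$. In particular, it contains $R_kF$ for all $F$ and all $k\leq n$. The fibre sequences of (D2) show inductively that it contains $P_kF$ for all $k\leq n$.
\end{proof}

\begin{corollary}\label{cor:finite-maps}
If $F$ is arbitrary and $G$ is $n$-excisive, then
\[ \Map(F,G)\simeq\Tot^{\fl{n/p}}\Map_\M(\der_*F,K^\bullet\der_*G). \]
\end{corollary}
\begin{proof}
Apply $\Map(F,-)$ to the equivalence of Theorem~\ref{thm:length} for $G$.
\end{proof}

\section{Examples among functors of spaces and spectra}\label{sec:examples}

It remains to show that neither the bound $\fl{n/p}$ nor the passage from $K$ to $\hK$ can be avoided. Both proofs use nonzero classes that are invisible to many stages of the cobar construction. We obtain them from the following standard property of Adams towers.

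\begin{lemma}\label{lem:filtration}
Let $\C$ and $\D$ be stable, and let $G_0\to G_1\to\dots\to G_m$ be maps between homogeneous functors of distinct degrees. Then the composite $G_0\to G_m\to T^sG_m$ is null for $s<m$.
\end{lemma}
\begin{proof}
Each map is null on derivatives, as these are concentrated in different arities. Suppose that $G_{m-i}\to G_m$ has been lifted to $I^iG_m$. The composite
\[ G_{m-i-1}\to G_{m-i}\to I^iG_m\to QI^iG_m \]
is adjoint to a null map of symmetric sequences. So $G_{m-i-1}\to G_m$ lifts to $I^{i+1}G_m$. By induction $G_0\to G_m$ lifts to $I^mG_m$, and we apply \eqref{eq:adams}.
\end{proof}

Fix a prime $p$, and let $k$ be the Eilenberg--Mac\,Lane spectrum of $\mathbb{F}_p$. We write $S$ for the sphere spectrum and $\otimes$ for the smash product.

\begin{definition}[Shifted extended powers]\label{def:E}
For an integer $a\geq1$ and a $k$-module $W$, define a $k$-module
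\[ E_aW=\Sigma^{1-2a}(W^{\otimes_kp})_{hC_p}. \]
\end{definition}

The next lemma is the familiar construction of Dyer--Lashof operations from the Tate diagonal; see, for instance, \cite{wilson} for $p=2$. We include the proof in order to have the range of injectivity.

\begin{lemma}\label{lem:DL}
There is a map of spectra $q:W\to E_aW$, natural in the $k$-module $W$, that is injective on $\pi_i$ whenever $(p-1)i<2a$.
\end{lemma}
\begin{proof}
Put $\tau W=(W^{\otimes_kp})^{tC_p}$. This is an exact functor of $W$, by the argument of \cite[Proposition III.1.1]{NS}. The Tate diagonal \cite[\S III.1]{NS} gives a natural map of spectra
\[ \delta:W\to(W^{\otimes p})^{tC_p}\to\tau W. \]
On the sphere spectrum the Tate diagonal is the unit of $S^{tC_p}$. So for $W=k$ the map $\delta$ sends $1$ to $1\in\pi_0k^{tC_p}$. By exactness, $\delta$ is injective on $\pi_i$ for $W=\Sigma^ik$.

The spectrum $\tau W$ is naturally a module over $k^{tC_p}$, whose homotopy ring has a unit $u$ of degree $2$. Define $q$ to be the composite
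\[ W\xrightarrow{\delta}\tau W\xrightarrow{u^a}\Sigma^{-2a}\tau W\to\Sigma^{1-2a}(W^{\otimes_kp})_{hC_p}, \]
where the last map is the boundary map of the norm sequence. For $W=\Sigma^ik$, the homotopy of $(W^{\otimes_kp})^{hC_p}$ vanishes above degree $pi$. So the boundary map is injective on $\pi_{i+2a}\tau W$ if $i+2a>pi$. This proves the claim for $W=\Sigma^ik$.

In general, a nonzero class in $\pi_iW$ is represented by a split injection of $k$-modules $\Sigma^ik\to W$. The claim follows by naturality.
\end{proof}

If $V$ is a $k$-module with an action of a subgroup $G\subseteq\Sigma_n$, then
\begin{equation}\label{eq:wreath}
E_a\big((V\otimes X^{\otimes n})_{hG}\big)\simeq\big(\Sigma^{1-2a}V^{\otimes_kp}\otimes X^{\otimes pn}\big)_{h(G\wr C_p)}.
\end{equation}
It follows that $X\mapsto E_a^{\circ i}(k\otimes X)$ is homogeneous of degree $p^i$, with bounded below derivative.

\subsection*{Optimality of the bound}

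\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
Let $r=\fl{n/p}\geq1$. For $0\leq i\leq r$, define
\[ G_i(X)=\big(E_1(k\otimes X)\big)^{\otimes i}\otimes(k\otimes X)^{\otimes(r-i)}. \]
This functor is homogeneous of degree $r+i(p-1)\leq n$. Applying $q$ to one factor at a time gives maps $G_0\to G_1\to\dots\to G_r$.

At $X=S$, the composite sends $1^{\otimes r}$ to $q(1)^{\otimes r}\in\pi_0G_r(S)$. The class $q(1)$ is nonzero by Lemma~\ref{lem:DL}. So $q(1)^{\otimes r}$ is nonzero, as we see by mapping to the tensor power over $k$. By Lemma~\ref{lem:filtration} it vanishes in $\pi_0(T^sG_r)(S)$ for every $s<r$. Thus $G_r$ is $n$-excisive, and $G_r\to T^sG_r$ is not an equivalence for any $s<r$.

All the $G_i$ have $p$-local values, so this argument applies whether $\D$ is spectra or $p$-local spectra. If $\C$ or $\D$ is based spaces, we use $jG_r$ and Lemma~\ref{lem:j}, and evaluate at the $0$-sphere.
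\end{proof}

\subsection*{A product of homogeneous functors}

For the rest of the paper $\C=\D=\Sp$, unless stated otherwise. For $m\geq1$, put
\[ H_m(X)=E_{pm}^{\circ m}(k\otimes X),\qquad H=\prod_{m\geq1}H_m. \]
By \eqref{eq:wreath}, $H_m\simeq\Psi(B(m))$ for a bounded below spectrum $B(m)$ with an action of $\Sigma_{p^m}$. Iterating $q$ gives a natural map
\[ q_m:k\otimes X\to H_m(X), \]
which is injective on $\pi_i$ for $i\leq m$ by Lemma~\ref{lem:DL}. Let $y_m=q_m(1)\in\pi_0H_m(S)$, and let
\[ y=(y_m)\in\pi_0H(S)=\prod_m\pi_0H_m(S). \]
Lemma~\ref{lem:filtration} shows that
\begin{equation}\label{eq:ym}
y_m\text{ vanishes in }\pi_0(T^sH_m)(S)\text{ for all }s<m.
\end{equation}
The class $y$ behaves quite differently from its components.

\begin{lemma}\label{lem:y}
The images of $y$ in $\pi_0\der_1H$ and in $\pi_0(QH)(S)$ are nonzero.
\end{lemma}
\begin{proof}
We have $\der_1H=\colim_i\Omega^iH(S^i)$. By naturality, the image of $y$ in
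\[ \pi_iH(S^i)=\prod_m\pi_iH_m(S^i) \]
has as its $m$th component the image under $q_m$ of a generator of $\pi_i(k\otimes S^i)$. This is nonzero for $m\geq i$. So $y$ survives to every stage of the colimit, and is nonzero in $\pi_0\der_1H$.

By a triangle identity, $\der_1H\to\der_1QH$ is split injective. Thus $y$ is nonzero in $\pi_0\der_1QH$, and hence in $\pi_0(QH)(S)$.
\end{proof}

The next argument is modelled on the classical example of an adic completion that is not complete \cite[Tag 05JA]{stacks}. The series $\sum_my_m$ converges both in $H$ and in $TH$, but the two sums are different.

\begin{proposition}\label{prop:H}
The map $\pi_0H(S)\to\pi_0(TH)(S)$ is not surjective.
\end{proposition}
\begin{proof}
Regard each $H_m$ as a summand of $H$. For $s\geq0$, let $z_s\in\pi_0(T^sH)(S)$ be the image of the finite sum $y_1+\dots+y_s$. In particular $z_0=0$. By \eqref{eq:ym}, the class $z_{s+1}$ maps to $z_s$. The Milnor sequence therefore provides $z\in\pi_0(TH)(S)$ that maps to $z_s$ for all $s$.

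Suppose that $z$ is the image of a class $x=(x_m)\in\pi_0H(S)$. Fix $m$, and take $s\geq p^m$. Projecting from $H$ to $H_m$, we find that $x_m$ and $y_m$ have the same image in $\pi_0(T^sH_m)(S)$. But $H_m\to T^sH_m$ is an equivalence, by Theorem~\ref{thm:length} for the prime $2$. So $x_m=y_m$.

Hence $x=y$, and so $y$ maps to $z_0=0$ in $\pi_0(T^0H)(S)=\pi_0(QH)(S)$. This contradicts Lemma~\ref{lem:y}.
\end{proof}

\subsection*{A functor with convergent Taylor tower}

To finish, we remove the low-dimensional cells of $H$ without changing the cofibre of $H\to TH$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $c(n)\geq n^2$. Let $Z_m$ be a finite skeleton of a free $\Sigma_{p^m}$-CW model of $E\Sigma_{p^m}$ of finite type. Form the cofibre sequence of $\Sigma_{p^m}$-spectra
\[ A(m):=B(m)\otimes\Sigma^\infty_+Z_m\to B(m)\to\bar{B}(m). \]
Since $B(m)$ is bounded below, we can take the dimension of $Z_m$ so large that $\bar{B}(m)$ is $c(p^m)$-connective. Define
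\[ F=\bigoplus_{m\geq1}\Psi(\bar{B}(m)). \]
Then $P_nF$ is the sum of the terms with $p^m\leq n$. So the Taylor tower splits, and the derivatives have the required connectivity.

If $X$ is $(-d)$-connective, then the $m$th summand of $F(X)$ is $(p^{2m}-dp^m)$-connective. This number tends to infinity with $m$. Thus $F(X)$ is also the product of its summands, and the Taylor tower converges at $X$. In particular $F\simeq\prod_m\Psi(\bar{B}(m))$ in $[\Sp,\Sp]$, and $F(S)$ is connected.

The spectrum $A(m)$ is a finite extension of objects induced from the trivial group, so $\Psi(A(m))\in\W_0$. By Proposition~\ref{prop:weight} for the prime $2$, the unit $\Psi(A(m))\to\Phi(A(m))$ is an equivalence. Let $A$ be the symmetric sequence with $A(m)$ in arity $p^m$, for $m\geq1$, and zero in all other arities. Taking the product over $m$, we obtain a fibre sequence
\begin{equation}\label{eq:fibre}
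\Phi A\to H\to F.
\end{equation}

The functor $T$ is exact and $\Phi A\simeq T\Phi A$. So the maps $H\to TH$ and $F\to TF$ have the same cofibre. By Proposition~\ref{prop:H}, the value of this cofibre at $S$ has nonzero $\pi_0$. Since $F(S)$ is connected, we conclude that
\begin{equation}\label{eq:pi0}
\pi_0F(S)=0,\qquad\pi_0(TF)(S)\neq0.
\end{equation}
This proves (1).

For (2), an equivalence $\Tow\simeq\Coalg_K(\M)$ over $\M$ would identify the right adjoints of the two functors to $\M$. It would therefore give $KA\simeq\hK A$. Since $\der_1F\simeq0$, the sequence \eqref{eq:fibre} and Lemma~\ref{lem:y} show that
\[ (KA)_1=\der_1\Phi A\simeq\der_1H\not\simeq0. \]
On the other hand, the functors $Y_n=\Phi(A_{\leq n})\simeq\prod_{p^m\leq n}\Psi(A(m))$ form a Taylor tower $Y$ with $\hder Y\simeq A$. For any tower $Y'$ we have
\[ \Map(Y',Y)\simeq\lim_n\Map(\hder Y',A_{\leq n})\simeq\Map(\hder Y',A). \]
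So $Y\simeq\hPhi A$, and $(\hK A)_1\simeq A_1\simeq0$. This proves (2).

Finally, let each of $\C$ and $\D$ be $\based$ or $\Sp$. The functor $j$ commutes with $P_n$, because $\Sigma^\infty$ preserves colimits while $\Omega^\infty$ preserves finite limits and filtered colimits. It also preserves limits, so the Taylor tower of $jF$ converges. By Lemma~\ref{lem:j} and \eqref{eq:pi0}, the map $jF\to TjF$ is not surjective on $\pi_0$ at the $0$-sphere.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of \cite[Theorem 3.13]{AC15} first shows that $P_nF\simeq\Tot P_n(\Phi K^\bullet\der_*F)$. This step is correct, and it is all that is needed for polynomial functors.

The proof then takes the totalization of $\Phi((K^\bullet\der_*F)_{\leq n})$. For this to be a cosimplicial object under the cobar construction, the zeroth coface, which is a unit map $\Phi A\to\Phi KA$, would have to induce a map
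\[ \Phi(A_{\leq n})\to\Phi((KA)_{\leq n}). \]
In general it does not. For the sequence $A$ constructed above we have $A_{\leq1}=0$, whereas $\Phi A\to\Phi((KA)_{\leq1})$ is adjoint to the nonzero map $KA\to(KA)_{\leq1}$.

A weaker statement does hold. There is always a map $TF\to\lim_nTP_nF\simeq\lim_nP_nF$ under $F$. So a functor whose Taylor tower converges is a retract of its cobar construction for $K$.
\end{remark}

\begin{example}\label{ex:unrealizable}
Theorem~\ref{thm:A} also classifies towers that do not come from any functor. The functors
\[ Y_n(X)=\fib\Big(k\otimes X\xrightarrow{(q_m)}\prod_{p^m\leq n}H_m(X)\Big) \]
form a Taylor tower with $Y_1(X)=k\otimes X$. Suppose that $Y\simeq PG$ for some $G$. Then the map $G\to Y_1$ is an equivalence on $\der_1$, and it factors through $\lim_nY_n=\fib(Y_1\to H)$. So $\der_1Y_1\to\der_1H$ is null. But this map sends $1\in\pi_0k$ to the image of $y$, which is nonzero by Lemma~\ref{lem:y}.
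\end{example}

\end{document}
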